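\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\def\KK{\mathbb{K}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\UU{\mathcal{U}}
\def\WW{\mathcal{W}}
\def\one{\mathbf{1}}
\def\bangle#1{\langle #1 \rangle}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[On negative curves of blown up toric surfaces]
{On negative curves of blown up toric surfaces}
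\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the negative curves on blow-ups of toric surfaces
at a general point, assuming that the blow-up has an effective
anticanonical divisor.
These curves come from the free open orbits of $\PGL_m$ on
products of Grassmannians, and the coefficients of their
equations are Euler characteristics.
We deduce descriptions of the effective cone and of the Seshadri
constants in every characteristic, and a determinantal test
for open orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a projective toric surface over an algebraically
closed field $\KK$ of arbitrary characteristic, and let
$$
\pi \colon X \ \to \ Z
$$
be the blow-up at the unit element $\one = (1,1)$ of the torus
$\TT^2 \subseteq Z$.
We look for the \emph{negative curves} of $X$, that is, the
irreducible curves of negative self-intersection.
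Apart from the exceptional curve $E$ and some toric curves,
each of them is the strict transform $C_f$ of the curve
defined by an irreducible Laurent polynomial
$f \in \KK[x^{\pm 1},y^{\pm 1}]$.
Such curves compute the submaximal Seshadri constants of $Z$
at a general point, and they are the starting point of many
results on the finite generation of the Cox ring of~$X$,
see~\cite{Cu,KuMa,GGK1}.

It is an open problem which polynomials $f$ occur.
Gonz\'alez Anaya, Gonz\'alez and Karu~\cite{GGK1} found two
infinite series, governed by equations of Pell type,
and added further series in~\cite{GGK2}.
Kurano~\cite{Ku} and Laface and Ugaglia~\cite{LaUg}
classified curves of small multiplicity at $\one$,
and more series are given in~\cite{LaUg}.

We solve the problem for all $X$ with effective anticanonical
class.
These surfaces have unbounded Picard number.
They include the blow-ups of the weighted projective planes
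$\PP(a,b,c)$ such that $a$ divides $b+c$.
On a single smooth anticanonical rational surface, the linear
systems are well understood once the negative curves are
known~\cite{Ha}.
We determine these curves, together with their equations.
The problem for non-effective $-K_X$ is not solved here.

The answer is in terms of complex linear algebra, whatever
the field $\KK$ is.
A \emph{configuration} $\UU = (V;U_1,\ldots,U_n)$ consists of
a complex vector space $V$ of finite dimension $m \ge 1$ and
subspaces $U_l \subseteq V$ of dimensions $s_l$, where $n \ge 0$.
Its \emph{type} is $\alpha = (m;s_1,\ldots,s_n)$, and we write
$s := s_1 + \ldots + s_n$.
We say that $\UU$ and $\alpha$ are \emph{exceptional} if the
scalars are the only endomorphisms of $V$ preserving all $U_l$
and we have
\begin{equation}
\label{eq:tits}
s_1(m-s_1) + \ldots + s_n(m-s_n) \ = \ m^2-1.
\end{equation}
This means that $\UU$ lies in a free open orbit of $\PGL(V)$ on
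$\Gr(s_1,V) \times \ldots \times \Gr(s_n,V)$.
In particular, an exceptional configuration is determined up to
isomorphism by its type.
For any configuration $\UU$ and any subspace $W \subseteq V$, set
$$
\deg(W) \ := \ \dim(W \cap U_1) + \ldots + \dim(W \cap U_n).
$$
With the topological Euler characteristic $\chi$, we define
a polynomial and a polygon:
\begin{align*}
f_\UU
& \ := \
\sum_{i,j} (-1)^j \,
\chi \bigl( \{W \in \Gr(j,V); \ \deg(W) = i\} \bigr) \, x^iy^j
\ \in \ \ZZ[x,y],
\\
\Delta_\alpha
& \ := \
\Bigl\{ (i,j) \in \RR^2; \ 0 \le j \le m, \
\sum_{l=1}^n \max(0,j+s_l-m) \le i \le \frac{js}{m} \Bigr\}.
\end{align*}
For instance, three distinct lines in $\CC^2$ give
$f_\UU = 1+y-3xy+x^3y^2$.

\begin{theorem}
\label{thm:main}
For a non-zero $f \in \KK[x^{\pm 1},y^{\pm 1}]$,
the following two conditions are equivalent.
\begin{enumerate}
\item
The polynomial $f$ is irreducible, and there is a projective
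toric surface $Z$ such that $-K_X$ is effective and
$C_f \subseteq X$ is a negative curve.
\item
Up to a monomial change of coordinates and a unit factor,
$f$ equals $f_\UU$ for an exceptional configuration $\UU$.
\end{enumerate}
Moreover, if $\UU$ is exceptional of type
$\alpha = (m;s_1,\ldots,s_n)$, then $f_\UU$ defines a rational
curve of multiplicity $m$ at $\one$, and every polynomial with
support in $\Delta_\alpha$ and multiplicity at least $m$
at $\one$ is a scalar multiple of $f_\UU$.
\end{theorem}

If all $s_l$ coincide, then $\Delta_\alpha$ is a triangle
and~\eqref{eq:tits} is the equation behind the integral
triangles of~\cite{GGK1}.
The other types give polygons with arbitrarily many vertices,
see Corollary~\ref{cor:euclid}.

Now fix the surface $Z$.
We call the coordinates $x,y$ \emph{adapted} to $Z$ if $x$
has order at most one along every toric prime divisor.
Such coordinates exist precisely when $-K_X$ is effective,
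see Lemma~\ref{lem:adapted}.
We write $\vol(P,Q)$ for the mixed volume of two polygons,
normalized so that $\vol(P) := \vol(P,P)$ is twice the area of $P$.
By $\Delta_{\alpha,k}$ we denote the image of $\Delta_\alpha$
under the shear $(i,j) \mapsto (i+kj,j)$.

\begin{theorem}
\label{thm:cone}
Assume that $-K_X$ is effective and let $x,y$ be adapted to $Z$.
Then the effective cone of $X$ is generated by $E$, the toric
curves and the curves defined by
$$
x-1,
\qquad\qquad
f_\UU(x,x^ky),
\quad \UU \text{ exceptional}, \ k \in \ZZ.
$$
This cone depends only on the fan of $Z$ and not on $\KK$.
Moreover, if $D$ is an ample divisor on $Z$ whose polygon $\Delta$
has height $w$, then its Seshadri constant at $\one$ is
$$
\varepsilon(D,\one)
\ = \
\min
\Bigl(
\{w\} \cup
\Bigl\{ \frac{\vol(\Delta,\Delta_{\alpha,k})}{m}; \
\alpha = (m;s_1,\ldots,s_n) \text{ exceptional}, \ k \in \ZZ \Bigr\}
\Bigr).
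$$
\end{theorem}

The correspondence can also be read in the opposite direction.
Dense orbits on products of Grassmannians were studied
in~\cite{Po,CHZ}, and their existence can be decided by
Schofield's recursive algorithm~\cite{Sc}.
When the group and the product have the same dimension,
we obtain a criterion without recursion.

\begin{theorem}
\label{thm:orbit}
Let $\alpha = (m;s_1,\ldots,s_n)$ be a type
satisfying~\eqref{eq:tits}.
If $\gcd(m,s) \ne 1$, then $\PGL_m(\CC)$ has no dense orbit on
$\Gr(s_1,m) \times \ldots \times \Gr(s_n,m)$.
If $\gcd(m,s) = 1$, then
$$
M_\alpha
\ := \
\left[ \binom{i}{a}\binom{j}{b} \right],
\qquad
a,b \ge 0, \ a+b < m,
\qquad
(0,0) \ne (i,j) \in \Delta_\alpha \cap \ZZ^2,
$$
is a square matrix.
Its determinant is $\pm 1$ if there is a dense orbit,
and zero otherwise.
\end{theorem}

Let us say where the ingredients come from.
Configurations are representations of a star-shaped quiver,
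and $f_\UU$ is a specialization of the $F$-polynomial used in
the theory of cluster algebras~\cite{CaCh,DWZ}.
Cluster algebras were related to blow-ups of toric varieties
along their boundary by Gross, Hacking and Keel~\cite{GHK}.
Correspondences between quiver moduli and rational curves on
log Calabi--Yau surfaces appear in~\cite{ReWe,McSi}.
Our proofs do not depend on these results.
The main input from representation theory is Kac's canonical
decomposition~\cite{Ka}.

\tableofcontents

\section{Adapted coordinates}
\label{sec:adapted}

In this section we find the possible polygons of negative
curves, see Proposition~\ref{prop:polygon}.
We start with some notation and refer to~\cite{CLS} for the
facts on toric surfaces.

For a primitive ray generator $v = (v_1,v_2)$ of the fan of $Z$,
let $D_v$ be the corresponding toric curve, on $Z$ as well as
on $X$.
The monomial $x^iy^j$ has order $iv_1+jv_2$ along $D_v$.
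Given a non-zero Laurent polynomial $f$, we write $\nu_v(f)$ for
the minimum of $iv_1+jv_2$ over the support of $f$, and $m_f$ for
the multiplicity of $f$ at $\one$.
The \emph{height} of $f$ is the difference between the largest and
the smallest exponent of $y$ in $f$.
The closure in $Z$ of the divisor of $f$ on $\TT^2$ has no toric
component and thus is nef.
It is linearly equivalent to $D_f := - \sum \nu_v(f) D_v$,
whose polygon is
$$
P_Z(f)
\ := \
\{u \in \RR^2; \ u \cdot v \ge \nu_v(f)
\text{ for all ray generators } v\}.
$$
The strict transform $C_f \subseteq X$ of this closure has
the class $\pi^*D_f - m_fE$.
Therefore we have
\begin{align}
\label{eq:inter}
C_f \cdot C_g & \ = \ \vol(P_Z(f),P_Z(g)) - m_fm_g,
\\
\label{eq:canon}
-K_X \cdot C_f & \ = \ \per(P_Z(f)) - m_f.
\end{align}
Here $\per$ is the sum of the lattice lengths of the edges.
Segments and points count as polygons, and a segment has
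two opposite edges.

\begin{lemma}
\label{lem:adapted}
The class $-K_X$ is effective if and only if there are
coordinates adapted to $Z$.
\end{lemma}

\begin{proof}
We have $-K_X = \sum D_v - E$.
Its sections are the Laurent polynomials that vanish at $\one$
and have their support in
$$
Q \ := \ \{u \in \RR^2; \ u \cdot v \ge -1
\text{ for all ray generators } v\}.
$$
There is a non-zero section if and only if $Q$ contains two
lattice points.
Since $Q$ is convex and contains the origin, this happens if and
only if $Q$ contains a primitive lattice point.
After a change of basis this point is $(-1,0)$, and
$(-1,0) \in Q$ says that $v_1 \le 1$ holds for all ray generators.
\end{proof}

\begin{definition}
The \emph{hull} of a non-zero Laurent polynomial $f$ is
$$
P(f)
\ := \
\{u \in \RR^2; \ u \cdot v \ge \nu_v(f)
\text{ for all primitive } v \in \ZZ^2 \text{ with } v_1 \le 1\}.
$$
\end{definition}

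\begin{lemma}
\label{lem:hull}
Let $f$ be a non-zero Laurent polynomial.
\begin{enumerate}
\item
The hull is a lattice polygon of the form
$$
P(f) \ = \ \{(i,j); \ j_0 \le j \le j_1, \ \lambda(j) \le i \le \varrho(j)\}.
$$
The numbers $j_0,j_1$ and the right boundary $\varrho$ are those
of the Newton polygon of $f$, and all slopes of the left
boundary $\lambda$ are integers.
\item
Let $x,y$ be adapted to $Z$.
Then $P(f) \subseteq P_Z(f)$ holds.
Moreover, given finitely many $f$, there is a toric resolution
$Z' \to Z$ such that $x,y$ are adapted to $Z'$, the vectors
$(\pm 1,0)$, $(0,\pm 1)$ are ray generators of $Z'$, and
$P_{Z'}(f) = P(f)$ holds for each of the given $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities with $v_1 \le 0$ describe the sum of the Newton
polygon and the ray $\RR_{\ge 0}(-1,0)$, and finitely many of them
suffice.
The remaining inequalities read
$$
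i \ \ge \ kj + a_k,
\qquad
a_k \ := \ \nu_{(1,-k)}(f) \ \in \ \ZZ,
\qquad
k \in \ZZ.
$$
For all large $k$, the line $i = kj+a_k$ passes through the leftmost
point of the top row of the Newton polygon.
For all very negative $k$, it passes through the leftmost point of
the bottom row.
Thus finitely many $k$ suffice, and $\lambda(j) = \max_k(kj+a_k)$
is piecewise linear with integral slopes on $[j_0,j_1]$.
Each of the lines touches the Newton polygon and hence the graph
of $\lambda$.
So, at a point where $\lambda$ passes from slope $k$ to a larger
slope, the lines for $k$ and $k+1$ meet.
This gives $j = a_k - a_{k+1}$, and the point is a lattice point.
We have proved~(i).

The inclusion in~(ii) holds by definition.
To obtain $Z'$, add to the fan of $Z$ the vectors $(0,\pm 1)$,
$(-1,0)$, all $(1,k)$ with $\vert k \vert \le N$ for some large $N$,
and the finitely many $v$ with $v_1 < 0$ needed to describe the
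hulls.
The cones in the half plane $v_1 \ge 0$ are now regular.
A regular subdivision of the other cones only introduces
generators with $v_1 < 0$.
\end{proof}

\begin{remark}
\label{rem:pairing}
For non-zero Laurent polynomials $f$ and $g$, set
$$
(f,g) \ := \ \vol(P(f),P(g)) - m_fm_g.
$$
By Lemma~\ref{lem:hull}~(ii) and~\eqref{eq:inter}, this is the
intersection number of $C_f$ and $C_g$ on the blow-up of
a suitable $Z'$.
We will use the following consequences.
\begin{enumerate}
\item
We have $P(fg) = P(f)+P(g)$ and $(fg,h) = (f,h)+(g,h)$.
\item
If $f$ and $g$ have no common factor, then $(f,g) \ge 0$ holds.
\item
If $x,y$ are adapted to $Z$, then $(f,f) \le C_f^2$ holds on $X$.
\end{enumerate}
Multiplying $f$ by a monomial translates $P(f)$, and the
substitution $y \mapsto x^ky$ applies the shear
$(i,j) \mapsto (i+kj,j)$ to it.
Neither operation changes $(f,f)$.
\end{remark}

\begin{proposition}
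\label{prop:polygon}
Let $f$ be irreducible with $(f,f) < 0$, and assume that $f$ is not
associated to $x-1$.
Then $f$ defines a rational curve and $(f,f) = -1$ holds.
After multiplying $f$ by a monomial and a substitution
$y \mapsto x^ky$, we have $P(f) = \Delta_\alpha$ for a type
$\alpha = (m;s_1,\ldots,s_n)$ that satisfies~\eqref{eq:tits},
$m = m_f$ and $\gcd(m,s)=1$.
\end{proposition}

\begin{proof}
Write $m := m_f$ and let $w$ be the height of $f$.
Because of $(f,f) < 0$, we have $m \ge 1$.
The Laurent polynomial $f(1,y)$ is non-zero and vanishes to order
at least $m$ at $y=1$.
Thus $w \ge m$ holds.

By Lemma~\ref{lem:hull}~(i), the left boundary of $P(f)$ has
lattice length $w$.
Let $b$ be the lattice length of the rest of the boundary.
The right boundary contributes at least one to $b$.
We take $Z'$ as in Lemma~\ref{lem:hull}~(ii) and apply adjunction
to the irreducible curve $C_f$ on its blow-up.
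Using~\eqref{eq:canon}, we obtain
$$
-1
\ \ge \
(f,f)
\ = \
2p_a(C_f) - 2 + (w-m) + b.
$$
This forces $p_a(C_f)=0$, $w=m$, $b=1$ and $(f,f)=-1$.
So $P(f)$ has no horizontal edge, and its right boundary is one
primitive segment of height $m$.

We move the bottom vertex to the origin and shear so that the first
slope of $\lambda$ is zero.
A convex function on $[0,m]$ with $\lambda(0)=0$, first slope zero,
integral slopes and integral break points has the form
$\sum_l \max(0,j+s_l-m)$ with integers $0 < s_l < m$.
Hence we have $P(f) = \Delta_\alpha$.
Integrating over $j$ gives
$\vol(\Delta_\alpha) = ms - \sum s_l^2$,
and thus $(f,f)=-1$ is equation~\eqref{eq:tits}.
The right boundary joins $(0,0)$ with $(s,m)$, so $m$ and $s$
are coprime.
\end{proof}

\section{Configurations of subspaces}
\label{sec:config}

We now study the polynomials $f_\UU$, and we compare the mixed
volumes of the polygons $\Delta_\alpha$ with the Euler form
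of a quiver.

\begin{lemma}
\label{lem:mult}
Let $\UU$ be any configuration of type $(m;s_1,\ldots,s_n)$.
As a polynomial in $y$, the polynomial $f_\UU$ has constant term $1$
and leading term $(-1)^mx^sy^m$.
We have $f_\UU(1,y) = (1-y)^m$, and over every field
the multiplicity of $f_\UU$ at $\one$ equals $m$.
\end{lemma}

\begin{proof}
The first assertion comes from the subspaces $W=0$ and $W=V$.
The Grassmannian $\Gr(e,d)$ has Euler characteristic $\binom{d}{e}$,
and so
\begin{equation}
\label{eq:euler}
\sum_e \chi(\Gr(e,d)) \, z^e \ = \ (1+z)^d.
\end{equation}
This gives $f_\UU(1,y) = (1-y)^m$.
In particular, the multiplicity is at most $m$.

Consider the variety of all tuples $(W;W_1,\ldots,W_n)$ of subspaces
with $W \subseteq V$ and $W_l \subseteq W \cap U_l$.
We integrate the constructible function
$$
(-y)^{\dim W} (x-1)^{\dim W_1 + \ldots + \dim W_n}
$$
with respect to $\chi$ over this variety, in two ways.
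If we fix $W$ first, then by~\eqref{eq:euler} the integral over the
$W_l$ equals $(-y)^{\dim W}x^{\deg(W)}$.
So the total integral is $f_\UU$.
Now fix the $W_l$ first, and set
$$
e \ := \ \dim W_1 + \ldots + \dim W_n,
\qquad\qquad
d \ := \ \dim(W_1 + \ldots + W_n).
$$
The possible $W$ correspond to the subspaces of
$V/(W_1 + \ldots + W_n)$, and~\eqref{eq:euler} applies again.
Let $H_{d,e}$ be the variety of tuples $W_l \subseteq U_l$ with given
values $d$ and $e$.
Then, in $\ZZ[x,y]$, we have
$$
f_\UU
\ = \
\sum_{d,e} \chi(H_{d,e}) \, (-y)^d (1-y)^{m-d} (x-1)^e.
$$
Since $H_{d,e}$ is empty for $d > e$, every summand vanishes to
order at least $m$ at $\one$.
\end{proof}

We regard configurations as complex representations of the quiver
with $n$ outer vertices, each joined by an arrow to one central
vertex.
For types $\alpha = (m;s_1,\ldots,s_n)$ and
$\beta = (m';s_1',\ldots,s_n')$, we write $s' := s_1' + \ldots + s_n'$.
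The Euler form of the quiver is
$$
\bangle{\alpha,\beta}
\ := \
mm' + \sum_{l=1}^n s_ls_l' - sm'.
$$
It equals $\dim \Hom(\UU,\UU') - \dim \Ext^1(\UU,\UU')$ for all
$\UU$ of type $\alpha$ and $\UU'$ of type $\beta$, and all higher
extension groups vanish.
Equation~\eqref{eq:tits} says $\bangle{\alpha,\alpha}=1$.
The first part of the next lemma is a special case
of~\cite[Theorem~6.1]{Sc}; we include the short proof.

\begin{lemma}
\label{lem:stable}
Let $\UU$ be exceptional of type $\alpha$.
\begin{enumerate}
\item
For every subspace $0 \ne W \subsetneq V$, we have
$\deg(W) < \frac{s}{m} \dim(W)$.
\item
We have $P(f_\UU) \subseteq \Delta_\alpha$.
\item
Let $\UU'$ be exceptional of type $\beta$, with
$\bangle{\alpha,\beta} > 0$ and $\bangle{\beta,\alpha} > 0$.
Then $m = m'$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), let $\gamma$ be the type of
$\WW := (W;W \cap U_1,\ldots,W \cap U_n)$.
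As $\UU$ is exceptional, $\Ext^1(\UU,\UU)$ vanishes, and so does
its quotient $\Ext^1(\WW,\UU)$.
The inclusion of $\WW$ in $\UU$ then yields
$\bangle{\gamma,\alpha} > 0$.
A non-zero homomorphism $\UU \to \WW$ would be a non-scalar
endomorphism of $\UU$, and thus $\bangle{\alpha,\gamma} \le 0$ holds.
We conclude
$$
0 \ < \ \bangle{\gamma,\alpha} - \bangle{\alpha,\gamma}
\ = \ s \dim(W) - m \deg(W).
$$

For~(ii), note that $\dim(W \cap U_l) \ge \max(0,\dim(W)+s_l-m)$
holds for every $W$.
Together with~(i), this places the support of $f_\UU$ in
$\Delta_\alpha$.
The polygon $\Delta_\alpha$ is cut out by inequalities whose
primitive inner normals satisfy $v_1 \le 1$.
Hence it contains the hull.

For~(iii), the assumption provides non-zero homomorphisms
in both directions.
Let $\varphi \colon V \to V'$ be one of them and let $W$ be its kernel.
Applying~(i) to $\UU'$ and to $\UU$, we get
$$
\frac{s'}{m'} \dim \varphi(V)
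\ \ge \
\deg \varphi(V)
\ \ge \
\sum_{l=1}^n \dim \varphi(U_l)
\ = \
s - \deg(W)
\ \ge \
\frac{s}{m} \dim \varphi(V),
$$
where the last inequality is strict unless $W = 0$.
So $s'/m' \ge s/m$ holds.
By symmetry the two fractions are equal, and both homomorphisms
are injective.
\end{proof}

\begin{lemma}
\label{lem:mixed}
For any two types $\alpha$ and $\beta$ with the same number $n$ of
subspaces, we have
$$
\vol(\Delta_\alpha,\Delta_\beta) - mm'
\ \le \
- \min(\bangle{\alpha,\beta},\bangle{\beta,\alpha}).
$$
Equality holds if $s_1 \ge \ldots \ge s_n$ and
$s_1' \ge \ldots \ge s_n'$.
\end{lemma}

\begin{proof}
The polygons do not depend on the order of the subspaces,
and $\sum s_ls_l'$ is largest when both sequences are decreasing.
So it is enough to prove equality in that case.

Let $h(v)$ be the maximum of $u \cdot v$ for $u \in \Delta_\alpha$.
The mixed volume is the sum of the $h(v)$, where $v$ runs through
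the outer normals of the edges of $\Delta_\beta$, each taken
with the length of its edge.
With $s_0' := m'$ and $s_{n+1}' := 0$, these normals are
$$
(m',-s'),
\qquad\qquad
(s_k'-s_{k+1}')(-1,k),
\quad k = 0, \ldots, n.
$$
The first one attains its maximum on $\Delta_\alpha$ at $(0,0)$ or
at $(s,m)$.
Moreover, the line $i = \sum_{l \le k}(j+s_l-m)$ supports
$\Delta_\alpha$ from the left.
This gives
$$
h(m',-s') \ = \ \max(0,sm'-s'm),
\qquad\qquad
h(-1,k) \ = \ \sum_{l \le k} (m-s_l).
$$
Summing up, we arrive at
$$
\vol(\Delta_\alpha,\Delta_\beta)
\ = \
\max(0,sm'-s'm) + \sum_{l=1}^n (m-s_l)s_l'
\ = \
\max(sm',s'm) - \sum_{l=1}^n s_ls_l'.
$$
Subtracting $mm'$ yields the assertion.
\end{proof}

\begin{lemma}
\label{lem:summand}
Let $\alpha$ be a type with $\bangle{\alpha,\alpha}=1$.
Then there is an exceptional type $\beta$ with
$\bangle{\alpha,\beta} > 0$ and $\bangle{\beta,\alpha} > 0$
such that $\beta = \alpha$ or $m' < m$ holds.
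\end{lemma}

\begin{proof}
We use Kac's theorem on the canonical decomposition~\cite{Ka},
see also~\cite[Section~2]{Sc}.
It says that a general representation of dimension vector $\alpha$
is a direct sum of representations having only scalar endomorphisms,
whose dimension vectors $\beta_1,\ldots,\beta_r$ satisfy
$\bangle{\beta_i,\beta_j} \ge 0$ for $i \ne j$.
Because of $s_l \le m$, all maps of the general representation
are injective.
So the summands are configurations, of types
$\beta_i = (m_i;s_{i1},\ldots,s_{in})$ with $m_i \ge 1$.

The Cauchy--Schwarz inequality gives
$s_l^2/m \le \sum_i s_{il}^2/m_i$ for each $l$, and therefore
$$
\frac{1}{m}
\ = \
\frac{\bangle{\alpha,\alpha}}{m}
\ = \
m - s + \sum_{l=1}^n \frac{s_l^2}{m}
\ \le \
\sum_{i=1}^r \frac{\bangle{\beta_i,\beta_i}}{m_i}.
$$
Thus one of the $\beta_i$, call it $\beta$, satisfies
$\bangle{\beta,\beta} > 0$.
The corresponding summand has only scalar endomorphisms.
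Hence $\bangle{\beta,\beta} = 1$ holds, and $\beta$ is exceptional.
From $\alpha = \beta_1 + \ldots + \beta_r$ we see that
$\bangle{\alpha,\beta}$ and $\bangle{\beta,\alpha}$ are at least one.
If $r = 1$, then $\beta = \alpha$ holds, and otherwise we have
$m' < m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

For an exceptional type $\alpha$, we write $f_\alpha$ for the
polynomial of the corresponding exceptional configuration,
read over $\KK$.
The two implications of the theorem rest on the following
two propositions.

\begin{proposition}
\label{prop:necessary}
Let $\alpha = (m;s_1,\ldots,s_n)$ satisfy~\eqref{eq:tits}, and let $f$
be irreducible with $P(f) = \Delta_\alpha$ and $m_f = m$.
Then $\alpha$ is exceptional and $f$ is a scalar multiple
of $f_\alpha$.
\end{proposition}

\begin{proof}
Take $\beta$ as in Lemma~\ref{lem:summand}.
By Lemmas~\ref{lem:mult}, \ref{lem:stable}~(ii) and~\ref{lem:mixed},
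and since mixed volumes are monotone, we have
$$
(f,f_\beta)
\ \le \
\vol(\Delta_\alpha,\Delta_\beta) - mm'
\ < \ 0.
$$
So $f$ divides $f_\beta$, see Remark~\ref{rem:pairing}~(ii).
Comparing heights gives $m \le m'$, and thus $\beta = \alpha$ holds.
Now $f$ and $f_\alpha$ are both polynomials of degree $m$ in $y$
whose coefficient of $y^0$ is a non-zero constant.
Consequently, their quotient is a constant.
\end{proof}

\begin{proposition}
\label{prop:sufficient}
Let $\alpha$ be an exceptional type.
Then $f_\alpha$ is irreducible and defines a rational curve.
Moreover, we have $P(f_\alpha) = \Delta_\alpha$ and $\gcd(m,s)=1$.
\end{proposition}

\begin{proof}
Write $f_\alpha = g_1 \cdots g_r$ with irreducible Laurent
polynomials $g_i$.
Remark~\ref{rem:pairing}~(i) and Lemma~\ref{lem:stable}~(ii) give
$$
\sum_{i=1}^r \bigl( \vol(\Delta_\alpha,P(g_i)) - m \, m_{g_i} \bigr)
\ = \
\vol(\Delta_\alpha,P(f_\alpha)) - m^2
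\ \le \
\vol(\Delta_\alpha) - m^2
\ = \ -1.
$$
So one of the factors, call it $g$, satisfies
\begin{equation}
\label{eq:factor}
\vol(\Delta_\alpha,P(g)) - m \, m_g \ < \ 0.
\end{equation}
In particular $(f_\alpha,g) < 0$ holds, and Remark~\ref{rem:pairing}
yields $(g,g) < 0$.
Since $f_\alpha(1,y)$ is non-zero, $g$ is not associated to $x-1$.
By Propositions~\ref{prop:polygon} and~\ref{prop:necessary},
we may therefore assume $g = f_\beta(x,x^ky)$, where $k \in \ZZ$ and
$\beta$ is an exceptional type with $P(f_\beta) = \Delta_\beta$.

We bring $\alpha$ and $\beta$ into a common form.
Appending the whole space to a configuration replaces $y$ by $xy$ in
its polynomial and shears its polygon accordingly.
Appending the zero space or reordering the subspaces changes neither.
All these operations preserve exceptionality.
If $k \ge 0$, we append the whole space $k$ times to $\beta$.
If $k < 0$, we append it $-k$ times to $\alpha$ and substitute
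$y \mapsto x^{-k}y$ in $g$.
After this, and after appending zero spaces and reordering,
we have $g = f_\beta$, and both types are decreasing and of the
same length.

Now~\eqref{eq:factor} and the equality in Lemma~\ref{lem:mixed} show
that $\bangle{\alpha,\beta}$ and $\bangle{\beta,\alpha}$ are positive.
Lemma~\ref{lem:stable}~(iii) gives $m=m'$.
So $f_\alpha$ and its factor $f_\beta$ have the same degree in $y$
and the same coefficient of $y^0$, namely one.
Thus they coincide, and $f_\alpha$ is irreducible.

We return to the original $\alpha$ and apply
Proposition~\ref{prop:polygon} to $f_\alpha$.
It shows that the curve is rational, that the right boundary of
$P(f_\alpha)$ is primitive and that $P(f_\alpha)$ has
volume $m^2-1$.
For $m \ge 2$, the inclusion $P(f_\alpha) \subseteq \Delta_\alpha$
is thus an inclusion of polygons of the same positive volume,
hence an equality.
For $m=1$, both polygons are the segment from $(0,0)$ to $(s,1)$.
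In either case the right boundary joins $(0,0)$ with $(s,m)$,
and we get $\gcd(m,s)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that~(i) holds.
By Lemma~\ref{lem:adapted}, we may choose the coordinates adapted
to $Z$.
Then Remark~\ref{rem:pairing}~(iii) gives $(f,f) < 0$.
If $f$ is associated to $x-1$, then exchanging the coordinates
turns it into a unit times $1-y$, which is the polynomial of the
exceptional configuration with $m=1$ and $n=0$.
In all other cases, Propositions~\ref{prop:polygon}
and~\ref{prop:necessary} yield~(ii).

Assume that~(ii) holds, say $f = f_\alpha$.
By Proposition~\ref{prop:sufficient} and Lemma~\ref{lem:mult},
the polynomial $f$ is irreducible and satisfies $(f,f) = -1$.
Lemma~\ref{lem:hull}~(ii), applied to $\PP^1 \times \PP^1$, provides
a toric surface $Z$ with adapted coordinates and $P_Z(f) = P(f)$.
On its blow-up, $-K_X$ is effective and $C_f^2=-1$ holds.

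It remains to prove the uniqueness in the last assertion.
Let $g \ne 0$ have support in $\Delta_\alpha$ and $m_g \ge m$.
Then $P(g) \subseteq \Delta_\alpha$ holds, and we obtain
$(f_\alpha,g) \le -1$.
So $f_\alpha$ divides $g$.
As $g$ has degree at most $m$ in $y$, the quotient does not
involve $y$.
It therefore equals the coefficient of $y^0$ in $g$,
which is a constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:cone}}
\label{sec:cone}

We will use the theorem of Testa, V\'arilly-Alvarado and
Velasco~\cite{TVV} that a smooth projective rational surface
with big anticanonical class has a finitely generated Cox ring.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Choose $Z' \to Z$ as in Lemma~\ref{lem:hull}~(ii) and let $X'$ be the
blow-up of $Z'$ at $\one$.
This is a smooth surface of Picard number at least three,
with a birational morphism onto $X$.
The section $1-x^{-1}$ of $-K_{X'}$ has the divisor
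$$
C_{x-1} \ + \ \sum_{v_1 \le 0} D_v.
$$
Its support contains the whole fiber over $\infty$ of the morphism
$x \colon X' \to \PP^1$, and also the section $D_{(0,1)}$.
The sum of this section and a large multiple of the fiber is big.
Hence $-K_{X'}$ is big, and by~\cite{TVV} the effective cone of $X'$
is generated by finitely many irreducible curves.

The effective cone contains the round cone of classes with
non-negative square and non-negative degree.
In dimension at least three, an extremal ray of a pointed polyhedral
cone lies on several supporting hyperplanes, whereas a ray of the
round cone lies on at most one.
So every extremal ray of the effective cone is spanned by a negative
curve.

Such a curve is $E$, a toric curve, or a curve $C_f$ with $f$
irreducible and $(f,f) < 0$.
In the last case, Propositions~\ref{prop:polygon}
and~\ref{prop:necessary} say that $f$ is associated to $x-1$
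or to some $f_\alpha(x,x^ky)$.
Pushing forward to $X$ gives the generators of the effective cone.

Let $f = f_\alpha(x,x^ky)$ with $\alpha$ exceptional.
By Proposition~\ref{prop:sufficient} we have
$P(f) = \Delta_{\alpha,k}$.
For every ray generator $v$ of $Z$, the number $\nu_v(f)$ is the
minimum of $u \cdot v$ on this polygon, since $v_1 \le 1$ holds.
Moreover $m_f = m$ holds.
Thus the class of $C_f$ on $X$ does not depend on $\KK$, and neither
does the effective cone.
Finally, for $t \ge 0$ the class $\pi^*D - tE$ is non-negative on $E$
and on the toric curves, and we have
$$
(\pi^*D - tE) \cdot C_{x-1} \ = \ w-t,
\qquad\quad
(\pi^*D - tE) \cdot C_f \ = \ \vol(\Delta,\Delta_{\alpha,k}) - tm.
$$
The Seshadri constant is the largest $t$ for which all these numbers
are non-negative.
The minimum is attained because finitely many of the curves generate
the cone.
\end{proof}

\section{An algorithm and applications}
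\label{sec:algo}

By Theorem~\ref{thm:main}, neither the exceptional types nor their
polynomials require the computation of an Euler characteristic.
Both can be found by solving one system of linear equations.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
By~\eqref{eq:tits}, an orbit is dense if and only if its
stabilizers in $\PGL_m(\CC)$ are finite.
The stabilizer of a configuration in the general linear group is the
unit group of its endomorphism algebra.
So a dense orbit exists if and only if $\alpha$ is exceptional,
and Proposition~\ref{prop:sufficient} gives the first assertion.

Let $\gcd(m,s)=1$.
Then $\Delta_\alpha$ has volume $m^2-1$ and lattice perimeter $m+1$.
By Pick's formula, it contains $m(m+1)/2 + 1$ lattice points;
for $m=1$ this is clear.
So $M_\alpha$ is a square matrix.
Its entries are the Taylor coefficients of order less than $m$ at
$\one$ of the non-constant monomials in $\Delta_\alpha$.

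Suppose that $\alpha$ is exceptional.
Over any algebraically closed field, a vector in the kernel of
$M_\alpha$ is a polynomial with support in $\Delta_\alpha$,
multiplicity at least $m$ and no constant term.
By Theorem~\ref{thm:main} it is a multiple of $f_\alpha$, hence zero.
Thus no prime divides $\det(M_\alpha)$, and we have
$\det(M_\alpha) = \pm 1$.

Conversely, suppose $\det(M_\alpha) \ne 0$ and take $\KK = \CC$.
Then there is a polynomial $f$ with support in $\Delta_\alpha$,
multiplicity at least $m$ and constant term one.
Necessarily $f(1,y) = (1-y)^m$ holds.
So we have $m_f=m$, and the right boundary of the Newton polygon
of $f$ is the primitive segment from $(0,0)$ to $(s,m)$.
In any factorization $f = gh$, one factor therefore has height zero.
Up to a unit it divides the coefficient of $y^0$ in $f$, and so it is
a unit.
Hence $f$ is irreducible.
From $P(f) \subseteq \Delta_\alpha$ we get $(f,f) < 0$,
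and Proposition~\ref{prop:polygon} gives $\vol(P(f)) = m^2-1$.
As in the proof of Proposition~\ref{prop:sufficient}, we conclude
$P(f) = \Delta_\alpha$.
By Proposition~\ref{prop:necessary}, the type $\alpha$ is exceptional.
\end{proof}

\begin{algorithm}[Equation of a negative curve]
{\em Input:} a type $\alpha = (m;s_1,\ldots,s_n)$.
\begin{itemize}
\item
If~\eqref{eq:tits} fails or $\gcd(m,s) \ne 1$ holds,
return {\em false}.
\item
If $M_\alpha$ is singular modulo two, return {\em false}.
\item
Return the unique polynomial with support in $\Delta_\alpha$,
constant term one and multiplicity at least $m$ at $\one$.
\end{itemize}
{\em Output:} the polynomial $f_\alpha \in \ZZ[x,y]$ if $\alpha$ is
exceptional, and {\em false} otherwise.
\end{algorithm}

\begin{proof}
By Theorem~\ref{thm:orbit}, the last step is reached precisely for the
exceptional types.
Theorem~\ref{thm:main} identifies the result as $f_\alpha$.
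\end{proof}

We end with some examples.
Two operations produce new exceptional types.
Passing to the annihilators in the dual space replaces every $s_l$
by $m-s_l$.
For the second one, let $\UU$ be exceptional with $s > m$.
The reflection functor of~\cite{BGP} at the central vertex replaces
$V$ by the kernel of $U_1 \oplus \ldots \oplus U_n \to V$,
and it preserves the endomorphism algebra.
The dual of the result is an indecomposable representation of our
quiver with non-zero central space, so all its maps are injective.
As~\eqref{eq:tits} is invariant under $m \mapsto s-m$, we obtain
an exceptional configuration of type $(s-m;s_1,\ldots,s_n)$.
We call it the \emph{reflection} of $\UU$.

\begin{corollary}
\label{cor:euclid}
Let $0 \le t < m$ be coprime, and let $w_1,\ldots,w_r$ be the side
lengths of the squares into which the Euclidean algorithm cuts an
$m \times t$ rectangle.
Then the type $\alpha = (m;w_1,\ldots,w_r,1)$ is exceptional and
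has $s = m+t$.
In particular, the hulls of negative curves have arbitrarily
many vertices.
\end{corollary}

\begin{proof}
We use induction on $m$.
For $m=1$ we have $t=0$, and the type $(1;1)$ is exceptional.
For $m > 1$, write $m = qt+t'$ with $0 \le t' < t$.
Take the exceptional configuration belonging to the pair $t' < t$
and append the whole space $q$ times.
The dimensions of the subspaces are now $w_1,\ldots,w_r,1$,
and they add up to $t+t'+qt = m+t$.
So the reflection has type $\alpha$.
The polygon $\Delta_\alpha$ has a vertex at height $m-w_i$ for every
$i$, and the number of distinct $w_i$ is the number of steps of the
Euclidean algorithm.
\end{proof}

\begin{remark}
The numerical conditions of Proposition~\ref{prop:polygon} are not
sufficient.
The type $(4;3,3,1,1,1)$ satisfies them.
But the two hyperplanes meet the span of two of the lines in two
further lines, and the cross ratio of these four lines is an invariant.
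So this type is not exceptional, and no negative curve has its
polygon as hull.

On the other hand, the type $(5;4,3,3,1,1)$ is exceptional, although
reflection lowers $m$ neither for this type nor for its dual.
Indeed, for a general configuration, $V$ is the direct sum of
$U_2 \cap U_3$, $U_1 \cap U_2$ and $U_1 \cap U_3$.
Generators of $U_4$ and $U_5$ can be written accordingly as
$e+a_1+b_1$ and $e+a_2+b_2$.
The basis $e,a_1,a_2,b_1,b_2$ of $V$ is then unique up to a common
scalar, so all automorphisms of the configuration are scalars.
\end{remark}

\end{document}
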